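\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\PZ}{PZ}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}

\title{\textbf{Orders beyond Polytropes: \\ Sharp Bounds for Intersections of Maximal Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the tropical description of Plesken--Zassenhaus orders from one apartment to arbitrary configurations in the affine building. Every finite intersection of maximal orders in the algebra of $d\times d$ matrices over a discretely valued field is an intersection of at most $d^2-d+1$ maximal orders. This number is optimal for every $d$ and every such field. The case $d=2$ is a theorem of Tu. We also show that ball orders need exactly four maximal orders for all $d\geq 3$.
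\end{abstract}

\section{Introduction}

Throughout, $d\geq 2$ is an integer and $K$ is a field carrying a valuation $\val$ with value group $\ZZ$. Its valuation ring is $\Ocal$, a uniformizer is $p$, and the residue field is $k=\Ocal/p\Ocal$. We do not assume that $K$ is complete or that $k$ is finite. A \emph{lattice} in a finite-dimensional $K$-vector space is the $\Ocal$-span of a basis, and an \emph{order} is a lattice in $K^{d\times d}$ that is a subring with identity. The maximal orders are the rings $\End(L)=\{X: XL\subseteq L\}$ for lattices $L\subset K^d$.

A \emph{configuration} is a finite nonempty set $\Gamma$ of lattices in $K^d$. We study two objects:
\begin{enumerate}
\item the \emph{Plesken--Zassenhaus order} $\Lambda=\PZ(\Gamma)=\bigcap_{L\in\Gamma}\End(L)$;
\item its \emph{degree} $\deg(\Lambda)=\min\{\,|\Gamma'|-1 : \PZ(\Gamma')=\Lambda\,\}$, where $\Gamma'$ runs over all configurations.
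\end{enumerate}
Orders of the form $\PZ(\Gamma)$ are called \emph{closed}. This terminology comes from \cite{EHNSS,ENS}.

Both objects are governed by tropical convexity when $\Gamma$ lies in one apartment of the affine building. After a change of basis, $\Gamma$ then consists of diagonal lattices $L_u=\bigoplus_i p^{u_i}\Ocal e_i$. El Maazouz, Hahn, Nebe, Stanojkovski and Sturmfels prove in \cite[Theorem 10]{EHNSS} that
\begin{equation}\label{eq:apartment}
\PZ(\Gamma)\,=\,\Lambda_M\,=\,\{X:\val(x_{ij})\geq m_{ij}\text{ for all } i,j\},
\qquad m_{ij}=\max_{L_u\in\Gamma}\,(u_i-u_j).
\end{equation}
The $d$ columns of $M$ span a polytrope, and the corresponding lattices $\Lambda_Me_1,\dots,\Lambda_Me_d$ already determine $\Lambda_M$; see \cite[Theorem 16]{EHNSS} and \cite[Remark 3.12]{ENS}. So $d$ lattices suffice in an apartment. In the whole building, many more can be necessary.

\begin{example}\label{ex:fano}
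Take $d=3$ and $K=\QQ$ with the $2$-adic valuation, and let
\[
C=\begin{bmatrix}0&0&-1\\1&0&-1\\0&1&0\end{bmatrix},
\qquad
\Gamma=\{\,C^jL_{(0,1,2)} : j=0,1,\dots,6\,\}.
\]
Modulo $2$, the matrix $C$ permutes the seven points of the Fano plane cyclically. We shall find in Example~\ref{ex:fano2} that $\PZ(\Gamma)$ is not an intersection of six maximal orders, no matter where in the building these are chosen. On the other hand, no closed order of $3\times3$ matrices needs more than seven.
\end{example}

The theory in one apartment is that of the graduated orders of Plesken and Zassenhaus \cite{plesken}; see also Shemanske \cite{shemanske}. Kashyap, Kaveh, Manon and Tsvelikhovskiy \cite{KKMT} recently showed that a configuration lies in one apartment as soon as any $d+1$ of its members do. For general configurations, the closest earlier results are the following. Tu \cite{tu} proved for $d=2$ over a local field that three maximal orders always suffice. El Maazouz, Nebe and Stanojkovski \cite[Theorems 5.6 and 6.9]{ENS} proved $\deg(\Lambda)\leq d$ for ball orders and bolytrope orders, and these exhaust the closed orders when $d=2$. For arbitrary closed orders, the proof of \cite[Proposition 3.13]{ENS} gives a bound that grows with the diameter of the configuration. We know of no earlier bound in terms of $d$ alone for $d\geq3$.

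Our main result, Theorem~\ref{thm:main}, settles the matter for all $d$ and all $K$: \emph{the degrees of the closed orders in $K^{d\times d}$ are precisely $0,1,\dots,d(d-1)$.}

Section~\ref{sec:closed} characterizes closed orders by their trace duals. In Section~\ref{sec:config} we use this to prove Theorem~\ref{thm:general}. It extends \eqref{eq:apartment}, together with the description by $d$ lattices, to every configuration, and it supplies the upper bound on the degree. The matching lower bound is the heart of the paper. It is proved in Section~\ref{sec:extremal}, by moving one diagonal lattice with the units of a field extension of degree $d$. Section~\ref{sec:balls} replaces the bound $d$ for ball orders by the exact value $3$. Section~\ref{sec:other} treats Dedekind domains and division algebras, and lists open questions.

\section{Closed Orders}\label{sec:closed}

Elements $v\in K^d$ are columns, and linear forms $f\in K^{1\times d}$ are rows. The matrices of rank one are the nonzero products $vf$, and $\tr(Xvf)=fXv$. The basis dual to $b_1,\dots,b_d$ is written $b_1^*,\dots,b_d^*$. For a lattice $A\subset K^{d\times d}$ we consider the \emph{trace dual}
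\[
A^\#\,=\,\{\,Y\in K^{d\times d} : \tr(XY)\in\Ocal\text{ for all }X\in A\,\}.
\]
The map $A\mapsto A^\#$ is an inclusion-reversing involution on lattices, so it exchanges finite intersections and sums. We use Nakayama's Lemma in the following form: every generating set of a free $\Ocal$-module of finite rank contains a basis.

\begin{lemma}\label{lem:dual}
For every lattice $L\subset K^d$ we have $\End(L)^\#=\End(L)$. Consequently,
\begin{equation}\label{eq:sum}
\PZ(\Gamma)^\#\,=\,\sum_{L\in\Gamma}\End(L).
\end{equation}
\end{lemma}

\begin{proof}
If $b_1,\dots,b_d$ is a basis of $L$, then the matrices $b_ib_j^*$ are a basis of $\End(L)$. The dual basis for the trace form consists of the matrices $b_jb_i^*$, so it spans the same lattice.
\end{proof}

By the elementary divisor theorem, every lattice $L\subset K^d$ has an \emph{adapted basis}. This is a basis $b_1,\dots,b_d$ of $\Ocal^d$ for which there are integers $u_1\leq\dots\leq u_d$ with
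\begin{equation}\label{eq:adapted}
L=\bigoplus_i p^{u_i}\Ocal\, b_i,\qquad\text{and hence}\qquad
\End(L)=\bigoplus_{i,j}p^{u_i-u_j}\Ocal\, b_ib_j^*.
\end{equation}

If $\Lambda$ is an order and $v\neq0$, then $\Lambda v$ is a $\Lambda$-stable lattice in $K^d$. These \emph{cyclic lattices} will take over the role of the columns of $M$.

\begin{lemma}\label{lem:cyclic}
For any order $\Lambda$ and any nonzero $v\in K^d$, we have
\[
\Lambda^\#\cap vK^{1\times d}\,\subseteq\,\End(\Lambda v)\,\subseteq\,\Lambda^\#.
\]
\end{lemma}

\begin{proof}
If $vf\in\Lambda^\#$ then $f(\Lambda v)\subseteq\Ocal$, so $vf$ maps $\Lambda v$ into $\Ocal v\subseteq\Lambda v$. The second inclusion is dual to $\Lambda\subseteq\End(\Lambda v)$.
\end{proof}

\begin{proposition}\label{prop:rankone}
An order $\Lambda$ is closed if and only if $\Lambda^\#$ is spanned over $\Ocal$ by matrices of rank one. If $v_1f_1,\dots,v_nf_n$ are such spanning matrices, then $\Lambda=\PZ(\Lambda v_1,\dots,\Lambda v_n)$.
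\end{proposition}

\begin{proof}
The dual of a closed order is spanned by matrices of rank one, by \eqref{eq:sum} and \eqref{eq:adapted}. Conversely, if the $v_sf_s$ span $\Lambda^\#$, then Lemma~\ref{lem:cyclic} gives $\Lambda^\#=\sum_s\End(\Lambda v_s)$. Now dualize.
\end{proof}

This is an integral version of a familiar principle in operator theory: a space of operators is reflexive exactly when its preannihilator is spanned by operators of rank one \cite{azoff,larson}.

\begin{example}
The dual of the graduated order $\Lambda_M$ has the basis $p^{-m_{ij}}e_je_i^t$. These $d^2$ matrices have only $d$ different column spaces, so Proposition~\ref{prop:rankone} returns the $d$ lattices $\Lambda_Me_j$.
\end{example}

\section{Arbitrary Configurations}\label{sec:config}

Fix a decomposition $K^d=V_1\oplus\dots\oplus V_t$ into nonzero subspaces, with projections $\varepsilon_1,\dots,\varepsilon_t$. A configuration $\Gamma$ is \emph{split} by this decomposition if $L=\bigoplus_j\varepsilon_jL$ for every $L\in\Gamma$. Equivalently, all $\varepsilon_j$ lie in $\PZ(\Gamma)$. For $t=1$ this is no condition at all, and for $t=d$ it says that $\Gamma$ lies in a given apartment. A vector is \emph{homogeneous} if it lies in some $V_j$, and a linear form is \emph{homogeneous} if it vanishes on all $V_j$ but one.

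The differences $u_i-u_j$ in \eqref{eq:apartment} are replaced by the following integers, defined for $f,v\neq0$:
\[
m_L(f,v)\,=\,\max\{\,n\in\ZZ : vf\in p^n\End(L)\,\}.
\]

\begin{theorem}\label{thm:general}
Let $\Gamma$ be a configuration that is split by $V_1\oplus\dots\oplus V_t$, where $1\leq t\leq d$, and let $\Lambda=\PZ(\Gamma)$.
\begin{enumerate}
\item[(a)] There is a basis $w_1f_1,\dots,w_{d^2}f_{d^2}$ of $K^{d\times d}$, with all $w_s$ and $f_s$ homogeneous, such that
\begin{equation}\label{eq:formula}
\Lambda\,=\,\Bigl\{\,X : \val(f_sXw_s)\geq\max_{L\in\Gamma}m_L(f_s,w_s)\ \text{ for } s=1,\dots,d^2\,\Bigr\}.
\end{equation}
\item[(b)] Some subset $\Gamma'\subseteq\Gamma$ with at most $d^2-t$ elements satisfies $\PZ(\Gamma')=\Lambda$.
\item[(c)] Any nonzero vectors $v_1\in V_1,\dots,v_t\in V_t$ extend to a list of $n=t+d(d-t)$ nonzero vectors with $\Lambda=\PZ(\Lambda v_1,\dots,\Lambda v_n)$. In particular,
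\[
\deg(\Lambda)\,\leq\,(d-1)(d+1-t).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each $L\in\Gamma$ has a homogeneous basis, and its dual basis is homogeneous too. Hence $\End(L)$ is spanned by products $wf$ with homogeneous factors. By \eqref{eq:sum} and Nakayama's Lemma, $\Lambda^\#$ has a basis of such products $w_sf_s$, each lying in $\End(L)$ for some $L\in\Gamma$. A basis element is not in $p\Lambda^\#$, so it is not in $p\End(L)$ for any $L\in\Gamma$. With this scaling of the pairs, every maximum in \eqref{eq:formula} is therefore $0$, and the right hand side is $\Lambda^{\#\#}=\Lambda$.

(b) Let $W=\{Y:\tr(\varepsilon_jY)=0\text{ for all }j\}$. This space has dimension $d^2-t>0$, and its orthogonal complement is $\bigoplus_jK\varepsilon_j$. Each $W_L=\End(L)\cap W$ is a lattice in $W$. By Nakayama's Lemma there is a nonempty $\Gamma'\subseteq\Gamma$ of size at most $d^2-t$ with $\sum_{L\in\Gamma'}W_L=\sum_{L\in\Gamma}W_L$.

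Let $X\in\PZ(\Gamma')$ and $L\in\Gamma$. We must show that $X\in\End(L)$. The form $Y\mapsto\tr(XY)$ takes values in $\Ocal$ on $W_L$. As $W_L$ is a direct summand of $\End(L)$, its restriction to $W_L$ extends to a linear map $\End(L)\to\Ocal$. By Lemma~\ref{lem:dual}, the extension is given by some $X'\in\End(L)$. Then $X'=X+\sum_jz_j\varepsilon_j$ with $z_j\in K$. Pick $L'\in\Gamma'$. The endomorphisms $\varepsilon_jX\varepsilon_j$ and $\varepsilon_jX'\varepsilon_j$ of $V_j$ preserve the lattices $\varepsilon_jL'$ and $\varepsilon_jL$ respectively, so their eigenvalues are integral over $\Ocal$. The two endomorphisms differ by the scalar $z_j$. Hence $z_j$ is integral over $\Ocal$, which means $z_j\in\Ocal$. Since $\varepsilon_j\in\End(L)$, we conclude that $X\in\End(L)$.

(c) Put $A_j=\Lambda^\#\cap v_jK^{1\times d}$ and $A=\Lambda^\#\cap\bigoplus_jv_jK^{1\times d}$. Since $\Lambda^\#$ is a left $\Lambda$-module, it is stable under the $\varepsilon_j$, and so $A=A_1\oplus\dots\oplus A_t$. The quotient $\Lambda^\#/A$ is torsion-free, hence free of rank $d^2-td$. By Proposition~\ref{prop:rankone} and Nakayama's Lemma, it has a basis represented by rank one matrices $v_sg_s\in\Lambda^\#$, where $t<s\leq n$. Lemma~\ref{lem:cyclic} now yields
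\[
\Lambda^\#\,=\,\sum_{j\leq t}A_j+\sum_{s>t}\Ocal\,v_sg_s\,\subseteq\,\sum_{s=1}^n\End(\Lambda v_s)\,\subseteq\,\Lambda^\#,
\]
and the claim follows by dualizing.
\end{proof}

\begin{example}
Let $t=d$ and $V_j=Ke_j$. The inequalities \eqref{eq:formula} do not change when $f_s$ and $w_s$ are rescaled, so the $d^2$ pairs may be taken to be $(e_i^t,e_j)$. We have $m_{L_u}(e_i^t,e_j)=u_i-u_j$. Thus part (a) becomes \eqref{eq:apartment}, and part (c) says that the columns of $M$ suffice.

The bound in (c) is attained here by the chamber $u_1\geq\dots\geq u_d\geq u_1-1$. Its $d$ vertices are the only stable lattice classes of its order, by \cite[Proposition 7]{EHNSS}. Each vertex is the unique maximizer of one of $u_1-u_2,\dots,u_{d-1}-u_d,u_d-u_1$, so none can be omitted.
\end{example}

Part (b) resembles Carath\'eodory's Theorem, since the lattices are selected from the given configuration. Its constant cannot be improved.

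\begin{proposition}\label{prop:caratheodory}
Every decomposition of $K^d$ into $t$ nonzero subspaces splits a configuration $\Gamma$ of $d^2-t$ lattices such that $\PZ(\Gamma')\neq\PZ(\Gamma)$ for all nonempty $\Gamma'\subsetneq\Gamma$.
\end{proposition}

\begin{proof}
We may assume that each $V_j$ is spanned by consecutive unit vectors. Consider the $d^2-d$ matrices $e_ie_j^t$ with $i\neq j$, and the $d-t$ matrices $(e_i+e_{i+1})(e_i-e_{i+1})^t$ for which $e_i$ and $e_{i+1}$ lie in the same summand. These are linearly independent modulo $p$. Each equals $b_1b_d^*$ for a homogeneous basis $b_1,\dots,b_d$ of $\Ocal^d$. Indeed, take $(b_1,b_d)=(e_i,e_j)$ or $(b_1,b_d)=(e_i+e_{i+1},e_i)$, and fill up with the unit vectors that are not involved. For each of these bases, let $L$ be the lattice \eqref{eq:adapted} with $u=(0,1,\dots,1,2)$. Then $p^2\End(L)$ lies in $\Ocal^{d\times d}$, and its image in $k^{d\times d}$ is the line spanned by $b_1b_d^*$. Let $\Gamma$ be the set of these lattices. For $\Gamma'\subseteq\Gamma$, the image of $p^2\PZ(\Gamma')^\#$ in $k^{d\times d}$ has dimension $|\Gamma'|$, by \eqref{eq:sum}.
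\end{proof}

\section{Extremal Orders}\label{sec:extremal}

Proposition~\ref{prop:caratheodory} gives no lower bound on the degree, because lattices outside $\Gamma$ may describe the same order more efficiently. For such a bound we need to control all stable lattices at once. That is what we do in this section.

\begin{theorem}\label{thm:main}
For every $K$ and every $d\geq2$, the set of degrees of closed orders in $K^{d\times d}$ is $\{0,1,\dots,d(d-1)\}$. In particular, each closed order is an intersection of at most $d^2-d+1$ maximal orders, and some closed order is not an intersection of fewer.
\end{theorem}

Let $g\in\Ocal[x]$ be monic of degree $d$, let $R=\Ocal[x]/\langle g\rangle$, and let $\theta\in R$ be the class of $x$. We allow two kinds of polynomials, and we attach a constant $\eta$ to each:
\[
g=x^d-p\ \text{ and }\ \eta=1,\qquad\text{or}\qquad g\text{ is irreducible modulo }p\ \text{ and }\ \eta=0.
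\]
The first kind exists over every $K$ and is used for Theorem~\ref{thm:main}. The second is used for Example~\ref{ex:fano}. In both cases,
\begin{equation}\label{eq:divides}
bR\,\supseteq\,p^\eta R\qquad\text{for all }b\in R\setminus pR.
\end{equation}
Indeed, in the first case $R$ is local with maximal ideal $\theta R$, so $b$ is a unit times $\theta^j$ with $j<d$. In the second case $R$ is local with maximal ideal $pR$, so $b$ is a unit.

We identify $R$ with $\Ocal^d$ using the basis $1,\theta,\dots,\theta^{d-1}$. Elements of $R$ act on $K^d$ by multiplication, so we also view them as matrices. Let $\lambda$ be the linear form that extracts the coefficient of $\theta^{d-1}$. Its kernel in $R$ is
\[
S\,=\,\Ocal\oplus\Ocal\theta\oplus\dots\oplus\Ocal\theta^{d-2}.
\]
We have $\lambda(\theta^{i+j})=0$ for $i+j<d-1$ and $\lambda(\theta^{i+j})=1$ for $i+j=d-1$. So the bilinear form $\lambda(ab)$ on $R$ has determinant $\pm1$, and every linear map $R\to\Ocal$ equals $\lambda(z\,\cdot\,)$ for a unique $z\in R$. This gives an isomorphism of $\Ocal$-modules, which we treat as an identification:
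\begin{equation}\label{eq:tensor}
R\otimes_\Ocal R\,\longrightarrow\,\Ocal^{d\times d},\qquad w\otimes z\,\longmapsto\,\bigl(a\mapsto w\,\lambda(za)\bigr).
\end{equation}

The key lemma says that stability under $p^rS$ bounds all the differences $u_j-u_i$ except one.

\begin{lemma}\label{lem:key}
Let $r\geq0$, and let $L\subset K^d$ be any lattice with $p^rSL\subseteq L$. Then the exponents in \eqref{eq:adapted} satisfy $u_j-u_i\leq r+\eta$ for all $(i,j)\neq(1,d)$. Hence the image of $\End(L)$ in
\[
\mathcal{N}_r\,=\,K^{d\times d}\big/\,p^{-r-\eta}\Ocal^{d\times d}
\]
is generated by one element as an $\Ocal$-module.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_d\in R$ be an adapted basis for $L$. The hypothesis implies
\begin{equation}\label{eq:stable}
\val\bigl(b_j^*(\sigma b_i)\bigr)\,\geq\,u_j-u_i-r\qquad\text{for all }\sigma\in S\text{ and all }i,j.
\end{equation}
Observe that no $\Ocal$-linear map $\varphi:R\to\Ocal^2$ satisfies both
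\begin{equation}\label{eq:impossible}
\varphi(S)\subseteq p^{\eta+1}\Ocal^2\qquad\text{and}\qquad\varphi(R)\supseteq p^\eta\Ocal^2.
\end{equation}
Otherwise the image of $\varphi$ modulo $p^{\eta+1}$ would be a quotient of $R/S\cong\Ocal$ that contains a copy of $k^2$. But all submodules of a quotient of $\Ocal$ are cyclic.

Suppose that $u_{d-1}-u_1>r+\eta$, and set $\varphi(a)=\bigl(b_{d-1}^*(ab_1),\,b_d^*(ab_1)\bigr)$. The first condition in \eqref{eq:impossible} follows from \eqref{eq:stable}. The second follows from \eqref{eq:divides}, as $b_1\notin pR$. This is a contradiction.

Suppose that $u_d-u_2>r+\eta$, and set $\varphi(a)=\bigl(b_d^*(ab_1),\,b_d^*(ab_2)\bigr)$. Again \eqref{eq:stable} gives the first condition. Write $b_d^*=\lambda(z\,\cdot\,)$ with $z\in R$. Then $z\notin pR$ because $b_d^*(b_d)=1$. By \eqref{eq:divides}, the forms $\lambda(za\,\cdot\,)$ with $a\in R$ include all of $p^\eta\Hom_\Ocal(R,\Ocal)$. Evaluating them at $b_1$ and $b_2$ gives the second condition, and we have another contradiction.

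Thus $u_{d-1}-u_1$ and $u_d-u_2$ are both at most $r+\eta$. If $(i,j)\neq(1,d)$, then $j\leq d-1$ or $i\geq2$, so $u_j-u_i$ is bounded by one of these two differences. It follows that every generator of $\End(L)$ in \eqref{eq:adapted} other than $p^{u_1-u_d}b_1b_d^*$ vanishes in $\mathcal{N}_r$.
\end{proof}

Our configurations consist of translates of the single diagonal lattice
\[
P_r\,=\,L_{(0,r,\dots,r,2r)}\,=\,\Ocal+p^rS+p^{2r}R.
\]
For a finite nonempty set $G$ of units of $R$, put $\Gamma_r(G)=\{vP_r:v\in G\}$. Let $T(G)\subseteq R\otimes R$ be the $\Ocal$-span of the tensors $v\otimes v^{-1}$ with $v\in G$.

\begin{proposition}\label{prop:lower}
Suppose that $T(G)\supseteq p^cU$, where $c\geq0$ and $U$ is a direct summand of rank $N$ of the $\Ocal$-module $R\otimes R$. If $r>c+\eta$, then $\PZ(\Gamma_r(G))$ has degree at least $N-1$.
\end{proposition}

\begin{proof}
Write $\Lambda=\PZ(\Gamma_r(G))$, and let $H$ be the image of $\Lambda^\#$ in $\mathcal{N}_r$. We have $p^rSP_r\subseteq p^rS+p^{2r}R\subseteq P_r$. Since $R$ is commutative, $p^rS$ stabilizes every $vP_r$, so $p^rS\subseteq\Lambda$. Now let $\Gamma'$ be any configuration with $\PZ(\Gamma')=\Lambda$. Lemma~\ref{lem:key} applies to each lattice in $\Gamma'$. By \eqref{eq:sum}, the module $H$ is generated by $|\Gamma'|$ elements. As $\Ocal$ is a principal ideal domain, so is every submodule of $H$.

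The map $a\mapsto p^{-2r}\lambda(a)\cdot1$ sends $P_r$ into $\Ocal\subseteq P_r$. Its conjugate by $v\in G$ is $p^{-2r}(v\otimes v^{-1})$, which therefore lies in $\End(vP_r)\subseteq\Lambda^\#$. Hence $\Lambda^\#\supseteq p^{c-2r}U$. Since $U$ is a direct summand of $\Ocal^{d\times d}$, the image of $p^{c-2r}U$ in $H$ is
\[
p^{c-2r}U\big/p^{-r-\eta}U\,\cong\,\bigl(\Ocal/p^{\,r-c-\eta}\Ocal\bigr)^N.
\]
This module needs $N$ generators because $r>c+\eta$. We conclude that $|\Gamma'|\geq N$.
\end{proof}

\begin{example}\label{ex:fano2}
The configuration in Example~\ref{ex:fano} is $\Gamma_1(G)$ for $g=x^3+x+1$ and $G=\{1,\theta,\dots,\theta^6\}$. Here $\eta=0$ and $R/2R=\FF_8$. The three ring homomorphisms $\FF_8\otimes\FF_8\to\FF_8$ given by $a\otimes b\mapsto ab,\ a^2b,\ a^4b$ send $\zeta=\theta\otimes\theta^{-1}$ to $1,\theta,\theta^3$. These have the distinct minimal polynomials $x+1$, $x^3+x+1$ and $x^3+x^2+1$. Thus $1,\zeta,\dots,\zeta^6$ are linearly independent over $\FF_2$, and $T(G)$ is a direct summand of rank $7$. Proposition~\ref{prop:lower} with $c=0$ shows that seven lattices are necessary.
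\end{example}

It remains to make $T(G)$ large for all $K$ and $d$. As in the example, we use the commutative ring structure of $R\otimes R$. This is not the matrix product under \eqref{eq:tensor}.

\begin{lemma}\label{lem:span}
Let $g=x^d-p$. Choose distinct nonzero $a_1,\dots,a_d\in\Ocal$, and set
\[
\delta\,=\,\sum_l\val(a_l)+\sum_{l<m}\val(a_m-a_l).
\]
Let $G$ be the set of products of at most $d-1$ factors $1-a_l\theta$, with repeated factors and the empty product allowed. Then $G$ consists of units, and $T(G)\supseteq p^{(d-1)\delta}U$ for a direct summand $U$ of $R\otimes R$ of rank $d^2-d+1$.
\end{lemma}

\begin{proof}
For $a\in\Ocal$ we have $(1-a\theta)\sum_{i<d}a^i\theta^i=1-a^dp$, so $1-a\theta$ is a unit. Write $R\otimes R=\Ocal[x,y]/\langle x^d-p,\,y^d-p\rangle$ with $x=\theta\otimes1$ and $y=1\otimes\theta$. The map $v\mapsto v\otimes v^{-1}$ is multiplicative, and it sends $1-a_l\theta$ to $\zeta_l=(1-a_lx)/(1-a_ly)$. Hence $T(G)$ contains every polynomial of degree at most $d-1$ in $\zeta_1,\dots,\zeta_d$ with coefficients in $\Ocal$. We compute
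\[
(1-a_l^dp)(\zeta_l-1)\,=\,(1-a_l^dp)\,\frac{a_l(y-x)}{1-a_ly}\,=\,\sum_{i=0}^{d-1}a_l^{i+1}\,(y-x)y^i.
\]
The $d\times d$ matrix $(a_l^{i+1})$ has a Vandermonde determinant of valuation $\delta$. By Cramer's rule, each $p^\delta(y-x)y^i$ with $0\leq i<d$ is an $\Ocal$-linear combination of the $\zeta_l-1$. Multiplying $j$ such expressions, we obtain
\[
p^{j\delta}(y-x)^jy^i\,=\,\bigl(p^\delta(y-x)y^i\bigr)\bigl(p^\delta(y-x)\bigr)^{j-1}\,\in\,T(G)\qquad\text{for }1\leq j<d,\ \ 0\leq i<d.
\]
Also $1\in T(G)$. The elements $(y-x)^jy^i$ with $0\leq i,j<d$ form an $\Ocal$-basis of $R\otimes R$, because the powers $(y-x)^j$ with $j<d$ form a basis over $1\otimes R$. We take $U$ to be the span of $1$ and the $d(d-1)$ basis elements with $j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:general}(c) with $t=1$ bounds every degree by $d(d-1)$. Choose $G$ as in Lemma~\ref{lem:span}, for instance with $a_l=p^{l-1}$, and let $r\geq(d-1)\delta+2$. By Proposition~\ref{prop:lower}, the order $\Lambda=\PZ(\Gamma_r(G))$ has degree at least $d(d-1)$, hence exactly $d(d-1)$.

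Write $\Lambda=\PZ(\Gamma)$ with $|\Gamma|=d^2-d+1$. Every nonempty $\Gamma'\subseteq\Gamma$ satisfies $\deg(\PZ(\Gamma'))=|\Gamma'|-1$. Otherwise we could replace $\Gamma'$ inside $\Gamma$ by a smaller configuration without changing $\Lambda$. So all smaller degrees occur as well.
\end{proof}

\begin{example}
If $k$ has more than $d$ elements, then the $a_l$ can be chosen to be units with distinct residues. Now $\delta=0$, and the maximal degree is attained by translates of $L_{(0,2,\dots,2,4)}$. All of these lie between $p^4\Ocal^d$ and $\Ocal^d$. For $K=\QQ$ with $p=5$ and $d=4$, the resulting order needs $13$ maximal orders. By comparison, $4$ suffice for a graduated order and $5$ for a bolytrope order.
\end{example}

\section{Ball Orders}\label{sec:balls}

The \emph{ball order} of radius $r\geq1$ is $B_r=\Ocal\cdot\mathrm{Id}+p^r\Ocal^{d\times d}$. It was shown in \cite[Theorem 5.6 and Remark 5.7]{ENS} that $\deg(B_r)\leq d$, and that $\deg(B_r)\leq3$ when $d=4$. In contrast to the orders of Section~\ref{sec:extremal}, the degree here does not grow with $d$ at all.

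\begin{theorem}\label{thm:ball}
For all $d\geq3$ and $r\geq1$ we have $\deg(B_r)=3$.
\end{theorem}

The four lattices in the proof lift a standard indecomposable system of four subspaces; compare Brenner \cite{brenner} and Gelfand and Ponomarev \cite{GP}.

\begin{proof}
We have $p^rB_r^\#=\{Y\in\Ocal^{d\times d}:\tr(Y)\in p^r\Ocal\}$. Its image in $k^{d\times d}$ has dimension $d^2-1$. If $L$ is $B_r$-stable, then $\End(L)\subseteq B_r^\#$, so $u_d-u_1\leq r$ in \eqref{eq:adapted}. The image of $p^r\End(L)$ in $k^{d\times d}$ is spanned by the $b_ib_j^*$ with $u_j-u_i=r$. In such a pair, $u_i$ is minimal, $u_j$ is maximal, and $u_i\neq u_j$. So there are at most $d^2/4$ pairs. Since $3d^2/4<d^2-1$, equation \eqref{eq:sum} shows that three lattices do not suffice.

For $\nu\in\{0,1\}$, let $U_\nu$ be the $\Ocal$-span of the $e_i$ with $i\equiv\nu\pmod2$. Let $W_\nu$ be the $\Ocal$-span of the $e_i+e_{i+1}$ with $i\equiv\nu\pmod2$ and $1\leq i<d$. Adding $p^r\Ocal^d$ to these modules gives four $B_r$-stable lattices. Suppose that $X$ stabilizes all four. Then it stabilizes the sum $\Ocal^d$ of the first two. Let $x_{ji}$ be the entries of $X$ modulo $p^r$, and put $x_{0,i}=x_{d+1,i}=0$.

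Stability of $U_0$ and $U_1$ modulo $p^r$ means that $x_{ji}=0$ unless $j\equiv i\pmod2$. A vector $z\in W_\nu$ satisfies $z_j=z_{j+1}$ for all $0\leq j\leq d$ with $j\equiv\nu\pmod2$, where $z_0=z_{d+1}=0$. Applying this to $X(e_i+e_{i+1})$, we get
\[
x_{ji}=x_{j+1,i+1}\qquad\text{for }1\leq i<d,\quad0\leq j\leq d,\quad j\equiv i\pmod2.
\]
These equations connect each remaining entry above the diagonal to row $0$, and each one below the diagonal to row $d+1$. So all such entries vanish. The equations also make the diagonal entries equal. Hence $X\in B_r$.
\end{proof}

\section{Towards other algebras}\label{sec:other}

Since $K$ was not assumed to be complete, Theorem~\ref{thm:main} applies directly to the localizations of $\ZZ$ or of any other Dedekind domain.

\begin{corollary}
Let $D$ be a Dedekind domain with fraction field $F\neq D$. Every finite intersection of maximal $D$-orders in $F^{d\times d}$ is an intersection of at most $d^2-d+1$ maximal $D$-orders. This bound is optimal.
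\end{corollary}

\begin{proof}
We use three standard facts from \cite{reiner}. A full $D$-lattice is determined by its localizations at the maximal ideals; finitely many of these can be changed arbitrarily; and the lattice is a maximal order if and only if all its localizations are.

At all but finitely many maximal ideals $\mathfrak p$, the given maximal orders localize to $D_{\mathfrak p}^{d\times d}$. At each remaining $\mathfrak p$, write the localized intersection as $\Omega_{\mathfrak p,1}\cap\dots\cap\Omega_{\mathfrak p,n}$ with $n=d^2-d+1$ maximal orders, allowing repetitions. Let $\Omega_s$ be the maximal $D$-order with localizations $\Omega_{\mathfrak p,s}$ at these primes and $D_{\mathfrak p}^{d\times d}$ elsewhere. Localization commutes with finite intersections, so $\Omega_1\cap\dots\cap\Omega_n$ is the given order. For optimality, globalize an extremal configuration at one prime in the same way. A shorter description would contradict Theorem~\ref{thm:main} after localizing there.
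\end{proof}

\begin{remark}
Arenas and Arenas-Carmona \cite[Theorem 1.2]{AA} showed that Tu's theorem fails in $\Delta^{2\times2}$ when $\Delta$ is a noncommutative central division algebra over a local field $K$. They left open whether some fixed number of maximal orders suffices there. It does, for an elementary reason. A finite intersection of lattices in an $N$-dimensional space is dual to the sum of the dual lattices, and by Nakayama's Lemma at most $N$ summands are needed. Thus $4\dim_K\Delta$ maximal orders suffice.
\end{remark}

We have not determined the optimal number for $\Delta^{d\times d}$. For matrices over $K$, the bound in Theorem~\ref{thm:general}(b) is sharp for every decomposition, and the bound in Theorem~\ref{thm:general}(c) is sharp for $t=1$ and $t=d$. We make no claim that the latter is sharp in between. What is the largest degree of $\PZ(\Gamma)$ when $\Gamma$ is split by subspaces of given dimensions $d_1,\dots,d_t$? Which closed orders attain the degree $d(d-1)$?

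\end{document}
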